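\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage[left=1.5in, right=1.5in, top=1.2in, bottom=1.3in]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist{itemsep=-1pt, topsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\SV}{\mathscr{V}}
\newcommand{\SW}{\mathscr{W}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\begin{document}
\title{Partitioning 2-colored infinite complete graphs into monochromatic copies of a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical theorem of Erd\H{o}s and Rado says that the vertices of every 2-edge-colored $K_\NN$ can be partitioned into two monochromatic paths. We extend it from paths to graphs with no subdivided infinite clique, with no restriction on the degrees. If such a countably infinite graph $G$ is $k$-colorable, $k\geq 2$, and has no finite dominating set, then every 2-colored $K_\NN$ can be partitioned into a finite set and at most $2k-2$ monochromatic copies of $G$. This is best possible for every $k$, and the condition on dominating sets is necessary. Under that condition, two copies suffice for every tree and six for every planar graph.

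We also show that no such theorem holds for graphs of bounded degeneracy: there is a $4$-degenerate graph with no finite dominating set for which no bounded number of copies suffices, even if they may overlap. Thus the covering theorem of DeBiasio and Gy\'arf\'as for colorings which arise from digraphs does not extend to arbitrary colorings. The proof uses Schrijver's theorem on stable Kneser graphs.
\end{abstract}

\section{Introduction}

Let $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A \emph{$2$-coloring} of the complete graph $K_\NN$ assigns red or blue to each edge. Copies of a graph need not be induced. For a set $D$ of vertices of a graph $G$, let $N[D]$ consist of $D$ and all its neighbors, and let $\partial D=N[D]\setminus D$. The set $D$ is \emph{dominating} if $N[D]=V(G)$. A subdivision of $K_\NN$ is called a $TK_\NN$. A countably infinite graph is \emph{$d$-degenerate} if its vertices can be listed in a sequence so that each has at most $d$ earlier neighbors.

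Rado \cite{R}, extending a result of Erd\H{o}s for $r=2$, proved that every $r$-colored $K_\NN$ can be partitioned into $r$ monochromatic paths, each finite or one-way infinite. Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS} proved that boundedly many $k$th powers of paths suffice, apart from a finite set of vertices. For a countably infinite graph $G$, let $p(G)$ be the least $m$ such that every 2-coloring of $K_\NN$ has at most $m$ vertex-disjoint monochromatic copies of $G$ which cover all but finitely many vertices. If there is no such $m$, set $p(G)=\infty$. A finite remainder has to be allowed, as one sees by coloring the edges at one vertex red and all other edges blue.

\begin{problem}\label{prob}
For which graphs $G$ is $p(G)$ finite, and how large can it be?
\end{problem}

Our main result solves this problem for connected graphs with no $TK_\NN$. The graphs with no $TK_\NN$ include all locally finite graphs, all planar graphs, and all graphs which exclude a finite minor or a finite topological minor. Every vertex is allowed to have infinite degree.

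\begin{theorem}\label{main}
Let $k\geq 2$ and let $G$ be a countably infinite $k$-colorable graph with no finite dominating set and no $TK_\NN$. Then $p(G)\leq 2k-2$.
\end{theorem}

So if $G$ has no finite dominating set, then $p(G)\leq 2$ when $G$ is a forest, and $p(G)\leq 6$ when $G$ is planar (by the Four Color Theorem and compactness).

\begin{corollary}\label{char}
Let $G$ be a connected countably infinite graph with no $TK_\NN$. Then $p(G)$ is finite if and only if $\chi(G)$ is finite and $G$ has no finite dominating set. In that case $\chi(G)-1\leq p(G)\leq 2\chi(G)-2$.
\end{corollary}

\begin{proof}
For a positive integer $t<\chi(G)$, split $\NN$ into $t$ infinite red cliques and color the other edges blue. Every monochromatic copy of $G$ lies in one clique, so $p(G)\geq t$.

Now suppose that $G$ has a finite dominating set, and let the red graph be the Rado graph. Given finitely many disjoint monochromatic copies of $G$, fix a finite dominating set in each. Infinitely many other vertices send only blue edges to the dominating sets of the red copies, and only red edges to those of the blue copies. These vertices are uncovered, so $p(G)=\infty$. The rest is Theorem \ref{main}.
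\end{proof}

Consider a finite complete digraph, with loops, whose edges are colored red and blue. Its \emph{blow-up} is the following 2-coloring of $K_\NN$. Partition $\NN$ into infinite parts $X_a$, one for each vertex $a$ of the digraph, and for $u<v$ with $u\in X_a$, $v\in X_b$, give $uv$ the color of $(a,b)$. The blow-up of \cite[Example 1.3]{DG}, which goes back to \cite{CDM}, shows that Theorem \ref{main} is sharp, also for planar graphs.

\begin{example}\label{sharp}
For $k\geq 2$, let $G_k$ be the countable connected graph in which every block is a $K_k$ and every vertex lies in infinitely many blocks. Then $G_k$ satisfies the hypotheses of Theorem \ref{main}, it is planar for $k\leq 4$, and $p(G_k)=2k-2$.
\end{example}

\begin{proof}
Only the lower bound needs an argument. Partition $\NN$ into infinite sets $R_1,\dots,R_{k-1},B_1,\dots,B_{k-1}$, and put $R=\bigcup R_i$ and $B=\bigcup B_i$. An edge inside $R$ is red exactly when it lies in some $R_i$, an edge inside $B$ is blue exactly when it lies in some $B_i$, and an edge between $R$ and $B$ is red exactly when its smaller end is in $R$.

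The red graph on $B$ is $(k-1)$-partite, and each $v\in B$ has finitely many red neighbors in $R$. Hence $v$ does not lie in infinitely many otherwise disjoint red $K_k$'s. So a red $G_k$ avoids $B$ and, being connected, lies in a single $R_i$. Symmetrically, a blue $G_k$ lies in a single $B_i$.
\end{proof}

The hypothesis on $TK_\NN$ cannot be dropped, even for bipartite graphs (Example \ref{bip}). In view of finite Ramsey theory, one might expect that it can be replaced by bounded degeneracy. Our second result is that it cannot.

\begin{theorem}\label{neg}
There is a countably infinite $4$-degenerate graph $H$ with no finite dominating set such that $p(H)=\infty$. In fact, for every $m$ there is a $2$-coloring of $K_\NN$ in which any $m$ monochromatic copies of $H$, disjoint or not, leave infinitely many vertices uncovered.
\end{theorem}

\subsection{Motivation}

Lee \cite{Lee} proved the conjecture of Burr and Erd\H{o}s that finite $d$-degenerate graphs have linear Ramsey numbers. Corsten, DeBiasio and McKenney \cite{CDM} proposed an infinite analogue. They conjectured that if $G$ is $d$-degenerate with no finite dominating set, then every 2-colored $K_\NN$ contains a monochromatic copy of $G$ of upper density at least some $c_d>0$. They obtained upper density $1/2$ for all forests, and $1/(2k-2)$ for a class which includes the locally finite $k$-colorable graphs.

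A partition theorem is stronger than the corresponding density statement, since one of $m$ sets covering almost all of $\NN$ has upper density at least $1/m$. DeBiasio and Gy\'arf\'as \cite{DG} approached the conjecture in this way. Call a digraph \emph{$d$-dominating} if any $d$ or fewer of its vertices have a common out-neighbor. They proved that a 2-colored complete digraph can be covered by a bounded number $f(d)$ of monochromatic $d$-dominating subgraphs. It follows that every blow-up, and every coloring in a somewhat larger class, can be covered up to a finite set by $f(d+1)$ monochromatic copies of any $G$ as in the conjecture.

Our results describe what happens for arbitrary colorings. If $G$ has no $TK_\NN$, then Theorem \ref{main} gives a partition into at most $2d$ copies and a finite set, and so the conjecture holds for these graphs with $c_d=1/(2d)$. For general $G$, Theorem \ref{neg} shows that the covering statement is false. It does not contradict the density conjecture, which we do not decide here.

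\section{Partitions, proof of Theorem \ref{main}}

We begin by finding infinitely many pieces of $G$ which can be embedded independently of one another. Claim \ref{finiteS} is a standard argument about inseparable sets; compare \cite{D}.

\begin{lemma}\label{pieces}
Let $G=(V,E)$ be a countably infinite graph with no finite dominating set and no $TK_\NN$. There are vertices $x_1,x_2,\dots$ and sets $D_1,D_2,\ldots\subseteq V$ such that for all $n$,
\begin{enumerate}[label=(\roman*)]
\item $N[\{x_n\}]\subseteq D_n$,
\item $\partial D_n$ is finite,
\item $D_n\cap N[D_j]=\emptyset$ for all $j\neq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $V\setminus N[F]$ with $F$ finite are non-empty, and their family is closed under finite intersections. Let $\SW$ be an ultrafilter on $V$ containing all of them. Call $D\subseteq V$ \emph{small} if $\partial D$ is finite and $D\notin\SW$. A finite union of small sets is small. Let $S$ be the set of vertices which lie in no small set.

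\begin{claim}\label{finiteS}
$S$ is finite.
\end{claim}
\begin{proof}
Let $F\subseteq V$ be finite. A component of $G-F$ has finite boundary, so if it meets $S$, then it belongs to $\SW$. Thus $S\setminus F$ lies in a single component of $G-F$.

If $S$ were infinite, we could build a $TK_\NN$ as follows. Repeatedly choose an unused $s\in S$ as the next branch vertex, and join it to each earlier branch vertex $b$ in turn by a path in $G-F$, where $F$ consists of all vertices used so far other than $s$ and $b$.
\end{proof}

Suppose that small sets $D_1,\dots,D_{n-1}$ have been chosen, and let $C$ be their union. Both $V\setminus C$ and $V\setminus N[S\cup\partial C]$ belong to $\SW$, so we can choose $x_n$ in their intersection. Then $N[\{x_n\}]$ is disjoint from $S$ and from $N[C]$.

Since $x_n\notin S$, some small set contains $x_n$. This set misses only finitely many neighbors of $x_n$, and each of these lies in a small set as well. Hence there is a small set $D\supseteq N[\{x_n\}]$. Put $D_n=D\setminus N[C]$. Then $\partial D_n\subseteq\partial D\cup\partial C$, so $D_n$ is small. It contains $N[\{x_n\}]$, it is disjoint from $C$, and it sends no edge to $C$. This gives (i)--(iii).
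\end{proof}

Fix a 2-coloring of $K_\NN$. A vertex $v$ \emph{sees} an infinite set $Y$ in color $i$ if all but finitely many edges from $v$ to $Y$ have color $i$. Finitely many vertices which see $Y$ in color $i$ have infinitely many common neighbors of color $i$ in $Y$.

The next lemma is the key step. The number $t$ is arbitrary, and nothing is assumed about the edges between $Y_i$ and $Y_j$ for distinct $i,j\geq 1$.

\begin{lemma}\label{merge}
Let $G$ be as in Lemma \ref{pieces}. Let $Y_0,\dots,Y_t$ be infinite subsets of a set $A\subseteq\NN$, where $t\geq0$, and suppose that in red
\begin{enumerate}[label=(\alph*)]
\item every vertex of $A$ sees some $Y_j$,
\item for each $j$, every vertex of $Y_j$ sees $Y_j$,
\item every vertex of $Y_0$ sees every $Y_j$.
\end{enumerate}
Then there is a red copy of $G$ with vertex set $A$.
\end{lemma}

\begin{proof}
Take $x_n$ and $D_n$ from Lemma \ref{pieces}, and put $D_0=V(G)\setminus\bigcup_{n\geq1}D_n$. By (iii), $\partial D_n\subseteq D_0$ for all $n\geq 1$. Enumerate $V(G)$ as $v_1,v_2,\dots$. We construct an injection $\varphi:V(G)\to A$ one vertex at a time. Round $n$ consists of three steps, in which vertices that are already embedded are skipped.
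\begin{enumerate}
\item Embed $\partial D_n\cup(D_0\cap\{v_1,\dots,v_n\})$ into $Y_0$.
\item Map $x_n$ to the least unused element of $A$. Using (a), choose $j(n)$ so that $\varphi(x_n)$ sees $Y_{j(n)}$ in red.
\item For each $i\in[n]$, embed $D_i\cap\{v_1,\dots,v_n\}$ into $Y_{j(i)}$.
\end{enumerate}
Each round is finite by (ii). We check that every new image can be chosen to have red edges to the images of its embedded neighbors.

Consider a vertex $w$ embedded in step 1 of round $n$. It has no neighbor in $D_i$ for $1\leq i<n$, since $\partial D_i$ was embedded earlier. No vertex of any $D_i$ with $i\geq n$ has been embedded yet. So the embedded neighbors of $w$ have images in $Y_0$, and these see $Y_0$ in red. In step 2, no neighbor of $x_n$ has been embedded, by (i). In step 3, the embedded neighbors of a vertex of $D_i$ have images in $\{\varphi(x_i)\}\cup Y_{j(i)}\cup Y_0$. All of these see $Y_{j(i)}$ in red, by the choice of $j(i)$, by (b) and by (c), respectively.

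Every vertex of $G$ is eventually embedded, and step 2 makes $\varphi$ surjective.
\end{proof}

We also need a routine back-and-forth embedding, of the kind used in \cite{CDM}.

\begin{lemma}\label{partite}
Let $G$ be a countably infinite $k$-colorable graph with no finite dominating set. Let $Y_1,\dots,Y_{k-1},A$ be pairwise disjoint infinite subsets of $\NN$, and let $Y_k\subseteq A$ be infinite. Suppose that, in blue, every vertex of $Y_i$ sees $Y_j$ for all distinct $i,j\in[k]$, and every vertex of $A$ sees each of $Y_1,\dots,Y_{k-1}$. Then there is a blue copy of $G$ which contains $A$ and is contained in $A\cup Y_1\cup\dots\cup Y_{k-1}$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_k$ be the color classes of $G$. Since $G$ has no finite dominating set, some class, say $C_k$, is not contained in $N[F]$ for any finite $F$. Enumerate $V(G)$ and alternate between two steps. First, take the first vertex which is not yet embedded, say in $C_j$, and embed it into $Y_j$. This is possible because the images of its embedded neighbors all see $Y_j$ in blue. Second, let $F$ be the set of embedded vertices and map a vertex of $C_k\setminus N[F]$ to the least unused element of $A$.
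\end{proof}

We find the sets $Y_j$ using ultrafilters, as in \cite{ESSS,CDM}, but we work with all ultrafilters at once. From now on, an \emph{ultrafilter} is a non-principal ultrafilter on $\NN$. Write $N_i(v)$ for the neighborhood of $v$ in color $i$. Each ultrafilter $\SU$ partitions $\NN$ into the two sets
\[
S_i(\SU)=\{v\in\NN: N_i(v)\in\SU\},\qquad i\in\{\red,\blue\}.
\]
Define a 2-colored complete digraph $K$, with loops, on the set of all ultrafilters by giving $(\SV,\SU)$ the color $i$ for which $S_i(\SU)\in\SV$. If the loop at $\SU$ has color $i$, we write $S(\SU)=S_i(\SU)$. Thus $S(\SU)\in\SU$. An infinite set $Y$ \emph{follows} $\SU$ if, for both colors $i$, every vertex of $S_i(\SU)$ sees $Y$ in color $i$.

\begin{lemma}\label{uf}~
\begin{enumerate}
\item If a family $\mathcal F$ of subsets of $\NN$ contains a member of every ultrafilter, then finitely many members of $\mathcal F$ cover all but finitely many vertices.
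\item If $\SU_1,\dots,\SU_s$ are ultrafilters, not necessarily distinct, and $A_j\in\SU_j$ for $j\in[s]$, then there are pairwise disjoint infinite sets $Y_j\subseteq A_j$ such that $Y_j$ follows $\SU_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the conclusion of (1) fails, then the cofinite sets and the complements of the members of $\mathcal F$ have the finite intersection property. An ultrafilter containing them has no member in $\mathcal F$.

For (2), let $i(v,j)$ be the color with $N_{i(v,j)}(v)\in\SU_j$. For $n=1,2,\dots$ and $j\in[s]$, choose the $n$th element of $Y_j$ to be an unused element of the infinite set $A_j\cap\bigcap_{v\leq n}N_{i(v,j)}(v)\in\SU_j$.
\end{proof}

Call a set of ultrafilters \emph{opposed} if their loops all have the same color and all edges of $K$ between distinct members, in both directions, have the other color. Splitting into cases according to the size of such sets is an idea from \cite{DG}.

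\begin{proof}[Proof of Theorem \ref{main}]
\emph{Case 1: there is an opposed set $\{\SU_1,\dots,\SU_k\}$ of size $k$.} By symmetry, assume that its loops are red. For $j\in[k]$ we have
\[
W_j:=S_\red(\SU_j)\cap\bigcap_{i\neq j}S_\blue(\SU_i)\in\SU_j.
\]
By Lemma \ref{uf}(2), choose pairwise disjoint sets $Y_j,Y_j'\subseteq W_j$ following $\SU_j$. Put $A=\bigcap_{j<k}S_\blue(\SU_j)$. Lemma \ref{partite} gives a blue copy of $G$ which contains $A$ and avoids $Y_1',\dots,Y_{k-1}'$.

Every uncovered vertex lies in $S_\red(\SU_j)$ for some $j<k$. So the uncovered vertices can be partitioned into sets $A_1,\dots,A_{k-1}$ with $Y_j'\subseteq A_j\subseteq S_\red(\SU_j)$. By Lemma \ref{merge} with $t=0$, each $A_j$ is the vertex set of a red copy of $G$. We have used $k\leq 2k-2$ copies.

\medskip
\emph{Case 2: every opposed set has size at most $k-1$.} Take a maximal opposed set with red loops and a maximal opposed set with blue loops (either may be empty), and let $Q$ be their union. Then $|Q|\leq 2k-2$. For $\SV\in Q$, let $Z(\SV)$ be the set of ultrafilters $\SU$ such that $(\SV,\SV)$, $(\SV,\SU)$ and $(\SU,\SU)$ all have the same color. In particular, $\SV\in Z(\SV)$.

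We claim that every ultrafilter $\SU$ contains a member of
\[
\mathcal F=\{S(\SU'):\SV\in Q,\ \SU'\in Z(\SV)\}.
\]
This is clear if $\SU\in Q$. Otherwise, suppose that the loop at $\SU$ is red, say. By maximality there is $\SV\in Q$ with a red loop such that $(\SV,\SU)$ or $(\SU,\SV)$ is red. In the first case $\SU\in Z(\SV)$ and $S(\SU)\in\SU$. In the second case $S(\SV)\in\SU$. This proves the claim.

By Lemma \ref{uf}(1), there are finite sets $Z_\SV$ with $\SV\in Z_\SV\subseteq Z(\SV)$ such that
\[
M=\bigcup_{\SV\in Q}\ \bigcup_{\SU\in Z_\SV}S(\SU)
\]
is cofinite. For $\SU\in Z_\SV$, the set $S(\SU)$ belongs to both $\SU$ and $\SV$. So Lemma \ref{uf}(2) gives pairwise disjoint sets $Y_{\SV,\SU}$, for $\SV\in Q$ and $\SU\in Z_\SV$, such that $Y_{\SV,\SU}$ follows $\SU$ and
\[
Y_{\SV,\SU}\subseteq S(\SU),\qquad Y_{\SV,\SV}\subseteq\bigcap_{\SU\in Z_\SV}S(\SU).
\]
Since these sets are disjoint, we can partition $M$ into sets $A_\SV$, $\SV\in Q$, with
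\[
\bigcup_{\SU\in Z_\SV}Y_{\SV,\SU}\subseteq A_\SV\subseteq\bigcup_{\SU\in Z_\SV}S(\SU).
\]
For each $\SV\in Q$, the set $A_\SV$ and its subsets $Y_{\SV,\SU}$ satisfy (a)--(c) of Lemma \ref{merge} in the color of the loop at $\SV$, with $Y_0=Y_{\SV,\SV}$. Hence each $A_\SV$ is the vertex set of a monochromatic copy of $G$.
\end{proof}

\section{Degenerate graphs, proof of Theorem \ref{neg}}

For graphs of unbounded degeneracy, paradoxical tournaments give a simple obstruction.

\begin{example}\label{bip}
Let $G$ be a countable bipartite graph in which every finite subset of either side has infinitely many common neighbors on the other side. Then $p(G)=\infty$. This applies to the bipartite Rado graph, which has no finite dominating set.
\end{example}

\begin{proof}
By a theorem of Erd\H{o}s \cite{E}, for every $m$ there is a finite $m$-dominating tournament $T$. Color its edges and all loops red, color the reversed edges blue, and take the blow-up.

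Consider a copy of $G$ in color $i$ with sides $A_1,A_2$. Choose one vertex of $A_1$ in each part which meets $A_1$. Infinitely many of their common neighbors in the copy lie in a single part $X_{t_2}$. So $(s,t_2)$ has color $i$ whenever $X_s$ meets $A_1$. Define $t_1$ symmetrically. Both $(t_1,t_2)$ and $(t_2,t_1)$ have color $i$, which forces $t_1=t_2=:t$ and $i=\red$. Thus the copy avoids $X_s$ for every out-neighbor $s$ of $t$ in $T$. Since $T$ is $m$-dominating, any $m$ copies miss a whole part.
\end{proof}

By \cite{DG}, no blow-up can serve as the coloring in Theorem \ref{neg} when $m$ is large. We use instead the following strengthening of Lov\'asz's theorem on Kneser graphs. A subset of $[n]$ is \emph{stable} if it contains no two cyclically consecutive elements.

\begin{theorem}[Schrijver \cite{S}]\label{schrijver}
Let $t,m$ be positive integers. If the stable $t$-element subsets of $[2t+m]$ are split into at most $m+1$ classes, then some class contains two disjoint sets.
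\end{theorem}

Call a non-empty set $A$ of vertices \emph{rich in color $i$} if any four or fewer of its vertices have infinitely many common neighbors of color $i$ in $A$. Call it \emph{rich} if it is rich in some color.

\begin{theorem}\label{rich}
For every $m\geq1$ there is a $2$-coloring of a countably infinite complete graph in which any $m$ rich sets leave infinitely many vertices uncovered.
\end{theorem}

Fix $m$. A number $a\in\NN$ is a \emph{defect} of a set $J\subseteq\NN$ if $J$ contains both or neither of $a$ and $a+1$. A set is determined by its defects and by whether it contains $1$. A \emph{pattern} is a set with at most $m$ defects. There are countably many patterns, and each is infinite. We say that $J_n$ converges to $J$ if, for each $h$, we have $J_n\cap[h]=J\cap[h]$ for all large $n$. By a diagonal argument, every sequence of patterns has a subsequence which converges to a pattern.

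The two patterns with no defect, namely the odd numbers and the even numbers, are the \emph{roots}. The \emph{parent} of any other pattern is obtained by discarding its largest defect, while keeping the other defects and the status of $1$. The \emph{ancestors} of $J$ are $J$, its parent, the parent of its parent, and so on.

Choose an injection $\tau$ from the patterns to $\NN$ which maps the roots to $1$ and $2$ and satisfies the following for every pattern $J$:
\begin{itemize}
\item $\tau(J)\in J$,
\item $\tau(J)$ is larger than every defect of $J$,
\item $\tau(J)>\tau(J')$ if $J'$ is the parent of $J$.
\end{itemize}
This can be done greedily along an enumeration which starts with the roots and lists every other pattern after its parent. For $n\geq2$, let $J|n$ be the ancestor $P$ of $J$ for which $\tau(P)$ is largest subject to $\tau(P)\leq n$.

\begin{lemma}\label{patterns}
For all patterns $J,P,P'$ and all $h\geq 2$, the following hold.
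\begin{enumerate}
\item If $\tau(P)\leq\tau(P')$ and these numbers have the same parity, then $\tau(P')\in P$.
\item If $n\geq h$, then $(J|n)|h=J|h$.
\item The pattern $J|h$ depends only on $J\cap[h]$.
\item If $n$ is large enough in terms of $h$ (independently of $J$), then $(J|n)\cap[h]=J\cap[h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\tau(P)\in P$ and $P$ has no defect from $\tau(P)$ on. (2) holds because the ancestors of $J|n$ are exactly the ancestors $P$ of $J$ with $\tau(P)\leq n$.

Let $J^h$ be the ancestor of $J$ whose defects are the defects of $J$ smaller than $h$. It is determined by $J\cap[h]$. Every ancestor $P$ of $J$ with $\tau(P)\leq h$ has all its defects below $h$, so it is an ancestor of $J^h$. Thus $J|h=J^h|h$, which gives (3). For fixed $h$ there are finitely many possibilities for $J^h$. So for large $n$ we have $\tau(J^h)\leq n$ for every $J$. Then $J|n$ retains all defects of $J$ below $h$, which gives (4).
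\end{proof}

We now define the coloring. The vertices are the pairs $(J,n)$, where $n\geq2$ and $J$ is a pattern all of whose defects are smaller than $n$. We call $n$ the \emph{level} of $(J,n)$. Each level has finitely many vertices. Edges within a level are colored arbitrarily, and for $n<n'$,
\begin{equation}\label{rule}
\text{the edge between $(J,n)$ and $(J',n')$ is red}\iff \tau(J'|n)\in J.
\end{equation}

Theorem \ref{schrijver} will give two vertices of a rich set whose common neighbors of either color are severely restricted. Two further vertices will exclude the remaining possibilities.

\begin{proof}[Proof of Theorem \ref{rich}]
Suppose that $m$ rich sets cover all but finitely many vertices. Then they cover level $n=2t+m$ for every large $t$. Let $I$ be a stable $t$-element subset of $[n]$. Of the $n$ cyclically consecutive pairs, $2t$ contain exactly one element of $I$, and the other $m$ contain none. Hence there is a unique vertex $(J,n)$ with $J\cap[n]=I$. Classify $I$ according to the first rich set containing this vertex.

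By Theorem \ref{schrijver} and the pigeonhole principle, there are a rich set $A$ and an infinite set $L\subseteq\NN$ with the following property. For each $n\in L$, the set $A$ contains vertices $x_n=(J_n,n)$ and $y_n=(J_n',n)$ such that
\[
J_n\cap J_n'\cap[n]=\emptyset\qquad\text{and}\qquad\bigl|[n]\setminus(J_n\cup J_n')\bigr|=m.
\]
By \eqref{rule}, the vertices $x_n$ and $y_n$ have no common red neighbor of level greater than $n$. So $A$ is not rich in red, and must be rich in blue.

For $n\in L$, let $B_n$ be the set of common blue neighbors of $x_n$ and $y_n$ in $A$ which have level greater than $n$. It is non-empty. If $(J,n')\in B_n$, then $\tau(J|n)\in[n]\setminus(J_n\cup J_n')$ by \eqref{rule}. Since $\tau$ is injective, we can write, allowing repetitions,
\[
\{J|n:(J,n')\in B_n\}=\{P_{n,1},\dots,P_{n,m}\}.
\]
Passing to an infinite subset of $L$, we may assume that for each $i\in[m]$ the patterns $P_{n,i}$ converge to a pattern $P_i$. Put $h=\max\{2,\tau(P_1),\dots,\tau(P_m)\}$.

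\begin{claim}\label{block}
There are vertices $u_1=(T_1,g_1)$ and $u_2=(T_2,g_2)$ in $A$, possibly equal, such that $g_1,g_2\geq h$ and $\tau(P_i)\in T_1\cup T_2$ for all $i\in[m]$.
\end{claim}

\begin{proof}
Fix $i\in[m]$. For a large $n\in L$, choose $(T,g)\in B_n$ with $T|n=P_{n,i}$. Then $g\geq h$, and by Lemma \ref{patterns}(4) and convergence,
\[
T\cap[h]=P_{n,i}\cap[h]=P_i\cap[h].
\]
For each parity which occurs among $\tau(P_1),\dots,\tau(P_m)$, take such a vertex for an index $i$ with the least value $\tau(P_i)$ of that parity. By Lemma \ref{patterns}(1), its pattern contains every $\tau(P_j)$ of the same parity.
\end{proof}

Let $g=\max\{g_1,g_2\}$. Choose $n\in L$ with $n\geq g$ such that $P_{n,i}\cap[g]=P_i\cap[g]$ for all $i\in[m]$. Consider any $v=(J,n')\in B_n$, and let $i$ satisfy $J|n=P_{n,i}$. For $s\in\{1,2\}$, parts (2) and (3) of Lemma \ref{patterns} and the inequality $\tau(P_i)\leq g_s$ give
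\[
J|g_s=P_{n,i}|g_s=P_i|g_s=P_i.
\]
By \eqref{rule} and Claim \ref{block}, one of the edges $u_1v$ and $u_2v$ is red. So every common blue neighbor of $x_n,y_n,u_1,u_2$ in $A$ has level at most $n$. There are only finitely many such vertices, which contradicts the fact that $A$ is rich in blue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Choose sets $F_n\subseteq[n-1]$ of size at most four so that every subset of $\NN$ of size at most four, including the empty set, equals $F_n$ for infinitely many $n$. Let $H$ be the graph on $\NN$ in which the smaller neighbors of $n$ are the elements of $F_n$. Then $H$ is $4$-degenerate. A finite set does not dominate any larger vertex $n$ with $F_n=\emptyset$, so $H$ has no finite dominating set. The vertex set of every monochromatic copy of $H$ is rich, and Theorem \ref{rich} applies.
\end{proof}

A $1$-degenerate graph is a forest, so Theorems \ref{main} and \ref{neg} leave two values of the degeneracy undecided.

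\begin{problem}
Let $d\in\{2,3\}$. Is $p(G)$ bounded over all countably infinite $d$-degenerate graphs $G$ with no finite dominating set?
\end{problem}

\begin{thebibliography}{9}

\bibitem{CDM} J. Corsten, L. DeBiasio, P. McKenney, Density of monochromatic infinite subgraphs II, \emph{Forum Math. Sigma} 13 (2025), e91.

\bibitem{DG} L. DeBiasio, A. Gy\'arf\'as, Covering 2-colored complete digraphs by monochromatic $d$-dominating digraphs, arXiv:2102.12794.

\bibitem{D} R. Diestel, Ends and tangles, arXiv:1510.04050.

\bibitem{ESSS} M. Elekes, D. T. Soukup, L. Soukup, Z. Szentmikl\'ossy, Decompositions of edge-colored infinite complete graphs into monochromatic paths, \emph{Discrete Math.} 340 (2017), 2053--2069.

\bibitem{E} P. Erd\H{o}s, On a problem in graph theory, \emph{Math. Gaz.} 47 (1963), 220--223.

\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017), 791--829.

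\bibitem{R} R. Rado, Monochromatic paths in graphs, \emph{Ann. Discrete Math.} 3 (1978), 191--194.

\bibitem{S} A. Schrijver, Vertex-critical subgraphs of Kneser graphs, \emph{Nieuw Arch. Wisk.} (3) 26 (1978), 454--461.

\end{thebibliography}

\end{document}
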